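\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{example}[defn]{Example}
\newtheorem{que}[defn]{Question}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\N{{\mathcal N}}
\def\zhs{{\mathbb Z}HS^3}
\def\lz{L{\mathbb Z}HS^3}

\begin{document}
\title{On the non-zero curve of a lens space knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tange arranged the coefficients of the Alexander polynomial of a lens space knot in the plane and joined the non-zero ones by curves.
He proved that each non-zero region contains exactly one such curve.
We give a short proof of this theorem.
If $\kappa$ is a dual class of the surgery, then any $\kappa$ consecutive coefficients have a non-negative sum.
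It follows that the non-zero coefficients in each row form a single run, which ends directly above the start of the next run.
Thus the curve can be written down, and no plane topology is needed.
The proof covers both classes of knots in Tange's theorem, including the boundary case $2g=p$.
\end{abstract}

\section{Introduction.}
\subsection{Lens space surgery.}
We write $\zhs$ for an integral homology sphere, and $\lz$ for one that is an L-space.
A knot $K$ in a $\zhs$ $Y$ is a {\it lens space knot} with slope $p>1$ if the integral surgery $Y_p(K)$ is a lens space.
The homology class of the dual knot gives two integers $k\le k_2$, the {\it dual classes}.
If the dual knot is a simple 1-bridge knot, then $K$ is denoted by $K_{p,k}$.
These notions are recalled in Section~\ref{prel}.

As in \cite{T}, we treat two types of knots, where $g(K)$ is the Seifert genus.
\begin{itemize}
\item[(A)] Lens space knots in an $\lz$ with $2g(K)-1\neq p$.
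\item[(B)] The knots $K_{p,k}$, whose ambient $\zhs$ need not be an L-space.
\end{itemize}

\subsection{Lens space knot and its Alexander polynomial.}
Let $\Delta_K(t)=\sum_n a_nt^n$ be the Alexander polynomial, normalized by $a_n=a_{-n}$ and $\Delta_K(1)=1$.
Let $d$ be its top degree, so that $d\le g(K)$.
Ozsv\'ath and Szab\'o \cite{OS} showed that the polynomial of an L-space knot is {\it flat} and {\it alternating}: its non-zero coefficients are $\pm1$, and their signs alternate.
Equivalently, all the partial sums
$$h_n=\sum_{m\le n}a_m$$
are $0$ or $1$.
Kadokami and Yamada \cite{KY} showed that, modulo $t^p-1$, the polynomial of a lens space knot is that of a torus knot.
Ichihara, Saito and Teragaito \cite{IST} computed the polynomials of doubly primitive knots.

From these results Tange \cite{T} obtained a finer description of the coefficients.
He placed $a_{k_2i+j}$, or its reduction modulo $p$, at the point $(i,j)$ and joined the non-zero entries by local rules.
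The resulting {\it non-zero curves} are compared with staircase-shaped strips, the {\it non-zero regions}.
We give the definitions in Section~\ref{defs}.

\subsection{Main question and results.}
\subsubsection{Non-zero curve.}
The main theorem of \cite{T} is the following.
\begin{theorem}[Tange {\cite[Theorem 1.7]{T}}]
\label{main}
Let $K$ be of type {\rm (A)} or {\rm (B)}.
Every non-zero curve of $K$ is a properly embedded line lying in a non-zero region, and every non-zero region contains exactly one non-zero curve.
\end{theorem}
The proof in \cite{T} is indirect.
It starts from closed formulas for the coefficients and lists the possible local pictures.
It then shows that the curves have no ends, that they cannot pass between regions (a parity argument with several cases), and that they are unbounded in both coordinates.
Finally it excludes a second curve by a separation argument in the plane.
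The theorem was applied again in \cite{T3}.
Caudell \cite{C} reproved that application with changemaker lattices, but we know of no other proof of Theorem~\ref{main} itself.
\begin{que}
Can one write the curve down directly?
\end{que}
We do so by means of one inequality: for a dual class $\kappa$ and every $n$,
\begin{equation}
\label{key}
h_{n-\kappa}\le h_n.
\end{equation}
By (\ref{key}), each row of the array $(h_{\kappa i+j})$ has the form $\cdots0\,0\,0\,1\,1\,1\cdots$.
The non-zero curve is the line that separates the zeros from the ones.

Besides Fox calculus and the standard description of simple knots, we use only Theorems~\ref{KY} and~\ref{floer} below.
Both are also inputs of \cite{T}, and no lemma of \cite{T} is used.

Several ingredients have earlier sources.
The series $\sum h_nt^n=\Delta_K(t)/(1-t)$ is the Turaev torsion of the exterior.
Its support was studied by Rasmussen and Rasmussen \cite{RR} and, under the name {\it formal semigroup}, by Wang \cite{W}.
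Inequality (\ref{key}) says that this support is stable under adding $\kappa$.
Describing such a set by its least element in each residue class is the familiar Ap\'ery set construction for numerical semigroups.
For type (B), inequality (\ref{key}) can be read from the formula of \cite{IST}, and Lemma~\ref{posB} is the part of their computation that we need.
Lemma~\ref{red} plays the role of \cite[Lemma 2.6]{T}.
Our contribution is the short derivation of (\ref{key}) for type (A), and its use in place of the arguments of \cite[Section 3]{T}.

\subsubsection{Dual class and $\alpha$-index.}
Let $d=n_1>n_2>\cdots>n_{2r+1}=-d$ be the exponents of the non-zero terms of $\Delta_K(t)$.
Take the largest $s\in\{0,\dots,r\}$ such that $n_{2i-1}-n_{2i}=1$ for all $1\le i\le s$.
Tange's {\it $\alpha$-index} is $\alpha(K)=n_1-n_{2s+1}$.
The following consequences from \cite{T} also have very short proofs in this setting.
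\begin{cor}[Tange \cite{T}]
\label{cor}
Let $K$ be of type {\rm (A)} or {\rm (B)}, with $\Delta_K(t)\ne1$. Then
$$k_2\le 2r+1,\qquad k_2\le\alpha(K)+1,\qquad p\le(\alpha(K)+1)^2+1,\qquad n_1-n_2=1.$$
\end{cor}

\section{Preliminaries.}
\label{prel}
\subsection{Lens surgery parameters.}
The dual knot $\tilde K\subset Y_p(K)$ is the core of the surgery solid torus, and it generates $H_1(Y_p(K))\cong\Z/p$.
Write its class as a multiple of the core of either solid torus of the genus one Heegaard splitting.
Up to sign and modulo $p$, the two multipliers are integers $k,k_2$ with
$$0<k\le k_2\le p/2,\qquad kk_2\equiv\pm1\bmod p.$$
These are the dual classes, and $(p,k,k_2)$ is the {\it lens surgery parameter}.
From now on $\kappa$ denotes either of the dual classes.
Theorem~\ref{main} is the case $\kappa=k_2$, and the proof is the same for $\kappa=k$.

\subsection{Simple 1-bridge knot.}
\label{simple}
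Let $L(p,q)=U_\alpha\cup U_\beta$ be the genus one splitting.
Take meridian disks $D_\alpha,D_\beta$ whose boundaries $\alpha,\beta$ cross in $p$ points, all of the same sign.
Number these points by $\Z/p$ along $\alpha$.
Join $0$ to $k$ by an arc $A_\alpha\subset D_\alpha$ and by an arc $A_\beta\subset D_\beta$.
The union of the arcs is a {\it simple 1-bridge knot}.
When $q\equiv k^2\bmod p$, it is the dual knot of a lens space knot in a $\zhs$, and the latter knot is $K_{p,k}$.

Along $\beta$ the points occur in the order $0,q,2q,\dots$ (see \cite[Section 2.1]{R}).
So on $\beta$ the ends of the arcs are $kq^{-1}\equiv\pm k_2$ steps apart.
After exchanging the names $\alpha$ and $\beta$ if necessary, we may therefore assume that the ends of $A_\alpha$ cut $\alpha$ into arcs of $\kappa$ and $p-\kappa$ steps.

\subsection{Alexander polynomial of a lens space knot.}
The following congruence comes from the Reidemeister torsion of the lens space.
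\begin{theorem}[Kadokami--Yamada \cite{KY}, Tange \cite{T2}]
\label{KY}
Let $K$ be a lens space knot in any $\zhs$, with slope $p$ and dual class $\kappa$.
Let $l$ be a positive integer with $\gcd(\kappa,l)=1$ and $\kappa l\equiv\pm1\bmod p$.
Then, for some integer $c$,
$$\Delta_K(t)\equiv t^c\,\frac{(t^{\kappa l}-1)(t-1)}{(t^\kappa-1)(t^l-1)}\mod t^p-1.$$
\end{theorem}
Such an $l$ exists by the Chinese remainder theorem.
We put
$$v_n=h_n-h_{n-\kappa}=a_n+a_{n-1}+\cdots+a_{n-\kappa+1}.$$
Then
\begin{equation}
\label{v}
\sum_nv_nt^n=\Delta_K(t)\,\frac{t^\kappa-1}{t-1},\qquad a_n-a_{n-\kappa}=v_n-v_{n-1}.
\end{equation}
A bar denotes reduction modulo $p$, that is, $\bar a_n=\sum_ma_{n-mp}$ and $\bar v_n=\sum_mv_{n-mp}$.
We call a sequence {\it sparse} if its terms are $0$ or $1$ and no two consecutive terms are both $1$.

\begin{lem}
\label{red}
For any lens space knot, the sequence $(\bar v_n)$ is sparse.
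\end{lem}
\begin{proof}
Theorem~\ref{KY} and (\ref{v}) give
$$\sum_nv_nt^n\equiv t^c\,(1+t^l+\cdots+t^{(\kappa-1)l})\mod t^p-1.$$
Two of the exponents on the right differ by $ul$ with $|u|<\kappa$.
If $ul\equiv0\bmod p$, then $u=0$.
If $ul\equiv1\bmod p$, then $p$ divides $u+\kappa$ or $u-\kappa$, which is impossible because $0<|u\pm\kappa|<2\kappa\le p$.
\end{proof}

For type (A) we need two facts from Floer homology.
\begin{theorem}
\label{floer}
Let $K$ be a lens space knot with slope $p$ in an $\lz$.
\begin{enumerate}
\item[(1)] $h_n\in\{0,1\}$ for every $n$.
\item[(2)] $2g(K)-1\le p$.
\end{enumerate}
\end{theorem}
Part (1) is the theorem of Ozsv\'ath and Szab\'o \cite{OS}; for an arbitrary $\lz$ see \cite[Propositions 1.3 and 1.4]{RR}.
Part (2) is due to Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOS}; for an arbitrary $\lz$ see \cite[Theorem 1]{R}.
In particular, a knot of type (A) satisfies
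\begin{equation}
\label{deg}
2d\le 2g(K)\le p.
\end{equation}

\begin{lem}
\label{posA}
If $K$ is of type {\rm (A)}, then $v_n\ge0$ for every $n$.
\end{lem}
\begin{proof}
Suppose that $v_n<0$.
By Theorem~\ref{floer}(1) we have $h_n=0$ and $h_{n-\kappa}=1$, so $n<d$ and $n-\kappa\ge-d$.
By (\ref{deg}) we get $n-p<-d$ and $n+p\ge d+\kappa$.
But $v$ vanishes outside $[-d,d+\kappa-1]$.
Hence $\bar v_n=v_n<0$, contrary to Lemma~\ref{red}.
\end{proof}

\subsection{Alexander polynomial of $K_{p,k}$.}
For type (B) the inequality holds because the knot group has a positive relator.
\begin{lem}[cf.\ \cite{IST}]
\label{posB}
If $K$ is of type {\rm (B)}, then $v_n\ge0$ for every $n$.
\end{lem}
\begin{proof}
We use the notation of Section~\ref{simple}.
Removing a neighborhood of $A_\alpha$ from $U_\alpha$ leaves a genus two handlebody, whose meridian disks are the two halves of $D_\alpha$.
The exterior of $K$ is obtained from it by attaching a 2-handle along a parallel copy of $\beta$.
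This curve crosses one half $\kappa$ times and the other half $p-\kappa$ times, always in the same direction.
So the knot group is $\langle x,y\mid w\rangle$, where $w$ is a positive word with $\kappa$ letters $x$ and $p-\kappa$ letters $y$.
The abelianization is given by $x\mapsto t^{\kappa-p}$ and $y\mapsto t^\kappa$.

Let $w_x,w_y$ be the abelianized Fox derivatives \cite{CF}, and let $\doteq$ denote equality up to a factor $\pm t^m$.
We have $\Delta_K\doteq\gcd(w_x,w_y)$, and Fox's fundamental formula reads
$$w_x\,(t^{\kappa-p}-1)+w_y\,(t^\kappa-1)=0.$$
Since $\gcd(t^{\kappa-p}-1,t^\kappa-1)\doteq t-1$, it follows that
$$w_x\doteq\Delta_K(t)\,\frac{t^\kappa-1}{t-1}=\sum_nv_nt^n.$$
As $w$ is positive, $w_x$ is a sum of $\kappa$ powers of $t$.
Setting $t=1$ shows that the sign is $+$.
\end{proof}

This proves (\ref{key}) for both types.
In particular $0\le v_n\le\bar v_n$, so Lemma~\ref{red} gives:
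\begin{equation}
\label{sparse}
\text{both $(v_n)$ and $(\bar v_n)$ are sparse.}
\end{equation}

\section{Non-zero curve.}
\subsection{Non-zero curve and non-zero region.}
\label{defs}
We recall the definitions from \cite{T}, omitting an irrelevant shift of the origin.
The {\it $A$-matrix} and the {\it $B$-matrix} are
$$A_{i,j}=\bar a_{\kappa i+j},\qquad B_{i,j}=a_{\kappa i+j}\qquad((i,j)\in\Z^2).$$
For $X=A,B$ we put $dX_{i,j}=X_{i,j}-X_{i-1,j}$.
Let $H_{i,j}$ be the horizontal unit segment centered at $(i,j)$.
Let $V_{i,j}$ be the vertical unit segment from $(i-\frac12,j+1)$ down to $(i-\frac12,j)$.
These segments are the edges of a square grid.

\begin{defn}[Non-zero curves]
\label{curve}
The non-zero curves of $X$ are drawn by the following rules.
\begin{enumerate}
\item[(a)] Put an arrow on $H_{i,j}$, pointing right if $X_{i,j}=1$ and left if $X_{i,j}=-1$.
\item[(b)] Join neighboring arrows in a row if they have the same direction.
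\item[(c)] If $dX_{i,j}=1$ and $dX_{i,j+1}=-1$, draw $V_{i,j}$. It joins the arrow ending at its top to the arrow starting at its bottom.
\item[(d)] If $X_{i,j}=2$, put two parallel right-pointing arrows on $H_{i,j}$. The upper one leads from $V_{i,j}$ to $H_{i+1,j}$, and the lower one from $H_{i-1,j}$ to $V_{i+1,j-1}$.
\end{enumerate}
The non-zero curves of $K$ are those of $A$ for type {\rm (A)}, and those of $B$ for type {\rm (B)}.
\end{defn}
The four pictures of \cite[Definition 3.2]{T} are rule (c) with the corners rounded off.
Rule (d) is \cite[Definition 3.6]{T}, and is needed only when $2d=p$.
We do not assume that the rules are consistent; this will come out of the proof.

\begin{defn}[Non-zero regions]
Let $\N$ be the union of the closed unit squares centered at the lattice points $(i,j)$ with $|\kappa i+j|\le d$.
For type {\rm (B)}, the only non-zero region is $\N$.
For type {\rm (A)}, the non-zero regions are $\N^m=\N+(0,mp)$ for $m\in\Z$.
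\end{defn}

Throughout this section we write $n=\kappa i+j$.
By (\ref{v}) we have $dB_{i,j}=v_n-v_{n-1}$ and $dA_{i,j}=\bar v_n-\bar v_{n-1}$.
So by (\ref{sparse}), rule (c) takes a simple form:
\begin{equation}
\label{rule}
\text{$V_{i,j}$ is drawn for $B$}\iff v_n=1,\qquad\text{$V_{i,j}$ is drawn for $A$}\iff\bar v_n=1.
\end{equation}

\begin{prop}
\label{B}
For $K$ of either type, the $B$-matrix has exactly one non-zero curve $\Gamma$.
It is a properly embedded line, and it lies in $\N$.
\end{prop}
\begin{proof}
Fix $j$.
The integer $h_{\kappa i+j}$ is $0$ for $i\ll0$ and $1$ for $i\gg0$, and by (\ref{key}) it is non-decreasing in $i$.
So it jumps exactly once, say at $i=f(j)$.
By (\ref{rule}), the only vertical segment drawn between the heights $j$ and $j+1$ is $V_{f(j),j}$.
Since $(v_n)$ is sparse, $f(j)\neq f(j-1)$.
Moreover
$$B_{i,j}=h_n-h_{n-1}=\begin{cases}1&f(j)\le i<f(j-1),\\-1&f(j-1)\le i<f(j),\\0&\text{otherwise.}\end{cases}$$
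Thus the arrows in row $j$ form one non-empty run, leading from the bottom of $V_{f(j),j}$ to the top of $V_{f(j-1),j-1}$.
The whole drawing is therefore the single descending line
$$\Gamma:\quad\cdots\to V_{f(j),j}\to(\text{run in row }j)\to V_{f(j-1),j-1}\to(\text{run in row }j-1)\to\cdots.$$
Each arrow, together with any adjoining half of a vertical segment, lies in the unit square around a non-zero entry.
Hence $\Gamma\subset\N$.
\end{proof}

\subsection{The curves of the $A$-matrix.}
We have $A_{i,j}=\sum_mB_{i,j-mp}$, so $A$ is a sum of translates of $B$.
The curves of these translates are $\Gamma_m=\Gamma+(0,mp)$.
\begin{prop}
\label{A}
For $K$ of type {\rm (A)}, the non-zero curves of the $A$-matrix are exactly the $\Gamma_m$ $(m\in\Z)$.
\end{prop}
\begin{proof}
By (\ref{sparse}) and (\ref{rule}), the vertical segments drawn for $A$ are those of the $\Gamma_m$, each belongs to just one $\Gamma_m$, and no two of them touch.
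So at any vertex of the grid, the $\Gamma_m$ together use at most three edges.
Two of them can therefore meet at a vertex only if they share an edge there, and this edge must be horizontal.

If $\Gamma_m$ and $\Gamma_{m'}$ share $H_{i,j}$ and $m<m'$, then $a_{n-mp}$ and $a_{n-m'p}$ are both non-zero.
By (\ref{deg}) this forces
$$2d=p,\qquad m'=m+1,\qquad n-mp=d.$$
Away from such edges, the $\Gamma_m$ are disjoint and each non-zero entry of $A$ comes from one translate of $B$.
There rules (a)--(c) retrace the $\Gamma_m$.
This finishes the proof if $2d<p$.

Now let $H_{i,j}$ be a shared edge.
The extreme coefficients $v_{-d}=a_{-d}$ and $v_{d+\kappa-1}=a_d$ are non-zero, so they equal $1$.
Hence $A_{i,j}=2$, the curve $\Gamma_{m+1}$ enters $H_{i,j}$ from $V_{i,j}$, and the curve $\Gamma_m$ leaves it by $V_{i+1,j-1}$.
Since vertical segments do not touch, $\Gamma_{m+1}$ must leave by $H_{i+1,j}$, and $\Gamma_m$ must enter from $H_{i-1,j}$.
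This is rule (d), with $\Gamma_{m+1}$ as the upper arrow and $\Gamma_m$ as the lower one.
\end{proof}

\subsection{Regions containing non-zero curves.}
\begin{proof}[Proof of Theorem~\ref{main}]
For type (B) this is Proposition~\ref{B}.
For type (A), the curves are the lines $\Gamma_m$ by Proposition~\ref{A}, and $\Gamma_m\subset\N^m$ by Proposition~\ref{B}.
If $m'\ne m$, then $\Gamma_{m'}$ passes through the two lattice points $(0,m'p\pm d)$, and at least one of them is outside $\N^m$.
So $\Gamma_m$ is the only non-zero curve contained in $\N^m$.
\end{proof}

\section{Applications of the non-zero curve.}
\subsection{An $\alpha$-index inequality.}
The proof of Proposition~\ref{B} shows that $h_n\in\{0,1\}$ for type (B) too.
So $\Delta_K(t)$ is flat and alternating for both types.
\begin{proof}[Proof of Corollary~\ref{cor}]
Take $\kappa=k_2$.
Each $a_n$ occurs exactly once in the rows $0\le j<k_2$ of $B$, and each row has a non-zero entry.
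Hence $k_2\le2r+1$.

We have $h_n=1$ precisely on the intervals $[-n_{2i-1},-n_{2i})$ for $1\le i\le r$, and on $[d,\infty)$.
By the definition of the $\alpha$-index, $h_u=h_{u+1}=1$ for $u=-d+\alpha(K)$.
On the other hand $h_n=v_n$ for $n<-d+k_2$, and $(v_n)$ is sparse.
So $u+1\ge-d+k_2$, that is, $k_2\le\alpha(K)+1$.

If $k_2=1$, then $a_n=v_n\ge0$ for all $n$, which forces $\Delta_K(t)=1$.
Thus $k_2\ge2$.
It follows that $\alpha(K)>0$, which means $n_1-n_2=1$.
Finally, $p$ divides one of the positive integers $kk_2\pm1$, so $p\le k_2^2+1\le(\alpha(K)+1)^2+1$.
\end{proof}

\subsection{An example.}
\begin{example}
\rm
The $(-2,3,7)$-pretzel knot has a lens surgery with parameter $(19,7,8)$, and
$$\Delta_K(t)=t^{-5}-t^{-4}+t^{-2}-t^{-1}+1-t+t^2-t^4+t^5.$$
For $\kappa=8$ we find
$$\sum_nv_nt^n=t^{-5}+t^{-2}+1+t^2+t^5+t^7+t^9+t^{12}.$$
These exponents are the numbers $8f(j)+j$ for $0\le j<8$.
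They give one period of $\Gamma$, which is read from left to right in the table below; the next value is $f(-1)=f(7)+1=1$.
$$\begin{array}{|c|cccccccc|}\hline
j&7&6&5&4&3&2&1&0\\\hline
f(j)&0&-1&0&1&-1&0&1&0\\\hline
\text{run in row }j&a_{-1}&a_{-2}&a_5&a_4,\,a_{-4}&a_{-5}&a_2&a_1&a_0\\\hline
\text{direction}&\leftarrow&\rightarrow&\rightarrow&\leftarrow&\rightarrow&\rightarrow&\leftarrow&\rightarrow\\\hline
\end{array}$$
\end{example}

\end{document}
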